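\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global weak solutions for nematic flows without elasticity:\\
A compactness method for the high Ericksen number limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the high Ericksen number limit of the Beris--Edwards system with the Ball--Majumdar potential, in dimensions two and three, globally in time and for large data. As the elastic constant tends to zero, finite energy weak solutions converge along a subsequence to a weak solution of the fully coupled system without elasticity. Besides an energy bound, we only assume that the initial order tensors converge in $L^2$. The flow-alignment parameter is arbitrary and an active stress is allowed. As a consequence, the limit system has global weak solutions for all data of finite energy. The convergence also holds in domains with no-slip walls, whatever the anchoring.
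\end{abstract}

\section{Introduction}

This paper deals with the Beris--Edwards model of nematic liquid crystals \cite{BeEd}, which is also used for liquid crystalline polymers and active suspensions. The local order is described by a symmetric traceless matrix $Q$ which is carried, rotated and stretched by the flow,
\[
\partial_tQ+u\cdot\nabla Q=S(Q)\nabla u+H,\qquad H=L\Delta Q-f'(Q),
\]
and which acts on the incompressible velocity $u$ through the stress
\[
\Sigma=-S(Q)^*H-L\,\nabla Q\odot\nabla Q .
\]
At fixed Reynolds and Deborah numbers, the elastic constant $L$ is proportional to the inverse of the Ericksen number. It is very small in macroscopic flows and is often set to zero. We ask whether solutions do converge, as $L\to0$, to solutions of the system with $L=0$.

For $L>0$, global weak solutions were constructed in \cite{PaZa}, \cite{AbDoLi} for polynomial potentials $f$, in \cite{Wi}, \cite{DuHuWa} for the singular potential of J.M. Ball and A. Majumdar \cite{BaMa}, and in \cite{ChMaWaZh} for active fluids. These results rest on the $H^1$ bound on $Q$, which is lost when $L\to0$. The limit towards the Ericksen--Leslie system, see for instance \cite{WaZhZh}, \cite{XiZh}, is a different one, in which the Ericksen number stays finite. The closest work to ours is that of H. Wu, X. Xu and A. Zarnescu \cite{WuXuZa}. They obtain a high Ericksen number limit for strong solutions in the co-rotational case, in a scaling where the limit velocity solves the Euler equations and does not feel $Q$. To our knowledge, the problem was open for weak solutions, and whenever the limit system remains coupled.

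We solve it here for singular potentials. The obstacle is the product $S(Q)\nabla u$ of two weakly converging factors. Oscillations of $Q$ at the wavelength $\sqrt L$ produce a stress of order one. This stress makes $\nabla u$ oscillate, which may in turn amplify the oscillations of $Q$. Only the energy balance controls this loop, and no local form of that balance is known for weak solutions in dimension three.

Our main tool is a regularization at a scale slightly smaller than $\sqrt L$. It keeps all the elastic energy, removes the concentrations of $L\Delta Q$, and yields an exact local energy balance in the limit. We combine it with two known ideas. The first is the comparison between the oscillations of $\nabla u$ and those of the stress, used for viscoelastic fluids by P.--L. Lions and N. Masmoudi \cite{LiMa}, \cite{Ma}. The second is to propagate compactness with a weight that is damped along the flow, as done by D. Bresch and P.--E. Jabin \cite{BrJa}, \cite{BrJa2}; a related renormalizing factor appears in \cite{Ma}. Walls and polynomial potentials are discussed at the end of the paper.

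\section{Equations and main results}

Up to Section \ref{secwalls}, the space domain is the torus $\T^d$ with $d=2$ or $3$. The viscosity and the rotational mobility are set to one; their values play no role.

\subsection{Statement of the results}

Let $\Sz$ be the space of symmetric traceless $d\times d$ matrices. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. For $L\ge0$, the system reads
\begin{equation}\label{BE}
\left\{
\begin{aligned}
&\partial_tu+\dv(u\otimes u)-\Delta u+\nabla p=\dv(\Sigma-\zeta Q),\qquad \dv u=0,\\
&\partial_tQ+\dv(uQ)=S(Q)\nabla u+H,\\
&H=L\Delta Q-f'(Q),\qquad \Sigma=-S(Q)^*H-L\,\nabla Q\odot\nabla Q,
\end{aligned}
\right.
\end{equation}
with initial data $(u_0,Q_0)$, $\dv u_0=0$. The constant $\zeta\in\R$ is the activity, and $\zeta=0$ for a passive fluid. If $G$ has symmetric part $G^s$ and antisymmetric part $G^a$, then $S(Q)G$ is the traceless part of
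\[
(\xi G^s+G^a)\widehat Q+\widehat Q(\xi G^s-G^a)-2\xi\,(Q:G)\,\widehat Q,\qquad \widehat Q=Q+I/d,
\]
where $\xi\in\R$ is the flow-alignment parameter. The adjoint map gives the usual Beris--Edwards stress, up to a pressure:
\[
-S(Q)^*H=QH-HQ-\xi(\widehat QH+H\widehat Q)+2\xi\,(Q:H)\,Q .
\]
For Theorems \ref{thmlimit}--\ref{thmwalls} we only use that the linear map $S(Q)$ is a locally Lipschitz function of $Q$.

The bulk potential is $f(Q)=\psi(Q)-\kappa|Q|^2/2$ with $\kappa\ge0$. We assume that, for some bounded open convex set $\D\subset\Sz$ containing $0$,
\begin{equation}\label{hyppsi}
\psi\in C^3(\D)\ \text{is convex and nonnegative},\qquad \psi(Q)\to+\infty\ \text{ as } Q\to\partial\D,
\end{equation}
and we set $\psi=+\infty$ outside $\D$. Gradients are taken in $\Sz$. Up to an additive constant, the Ball--Majumdar potential satisfies \eqref{hyppsi}, with $\D$ the set of matrices whose eigenvalues lie in $(-1/d,1-1/d)$; see \cite{BaMa}, \cite{FeRoScZa}.

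We call $(u,Q)$ a global weak solution if it solves \eqref{BE} in the sense of distributions, takes the initial data, and satisfies for every $T>0$
\[
u\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\quad Q\in C([0,T];L^2),\quad Q\in\D\ \text{a.e.},\quad \psi'(Q)\in L^2((0,T)\times\T^d).
\]
When $L>0$ we also require $Q\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. The solution has finite energy if, for almost every $t$,
\begin{equation}\label{energy}
E_L(u,Q)(t)+\int_0^t\!\!\int_{\T^d}\bigl(|\nabla u|^2+|H|^2\bigr)\le E_L(u_0,Q_0)+\zeta\int_0^t\!\!\int_{\T^d}Q:\nabla u,
\end{equation}
where
\[
E_L(u,Q)=\int_{\T^d}\Bigl(\frac{|u|^2}2+\frac L2|\nabla Q|^2+f(Q)\Bigr)\,dx .
\]

\begin{theorem}\label{thmlimit}
Let $\xi,\zeta\in\R$ and assume \eqref{hyppsi}. Let $(u_k,Q_k)$ be finite energy global weak solutions of \eqref{BE} with elastic constants $L_k>0$, $L_k\to0$. Assume that their initial data satisfy
\[
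\sup_kE_{L_k}(u_0^k,Q_0^k)<\infty,\qquad u_0^k\rightharpoonup u_0\ \text{ in }L^2(\T^d),\qquad Q_0^k\to Q_0\ \text{ in }L^2(\T^d).
\]
Then, along a subsequence and for every $T>0$,
\[
u_k\to u\ \text{ in }L^2((0,T)\times\T^d),\qquad Q_k\to Q\ \text{ in }C([0,T];L^2),\qquad L_k\int_0^T\!\!\int_{\T^d}|\nabla Q_k|^2\to0 .
\]
The limit $(u,Q)$ is a global weak solution of \eqref{BE} with $L=0$ and data $(u_0,Q_0)$. It has finite energy if $\limsup_kE_{L_k}(u_0^k,Q_0^k)\le E_0(u_0,Q_0)$.
\end{theorem}

\begin{theorem}\label{thmexist}
Let $\xi,\zeta\in\R$ and assume \eqref{hyppsi}. For every divergence-free $u_0\in L^2(\T^d)$ and every measurable $Q_0$ with $\psi(Q_0)\in L^1(\T^d)$, System \eqref{BE} with $L=0$ has a finite energy global weak solution.
\end{theorem}

\begin{remark}
The data in Theorem \ref{thmlimit} need not be well prepared: $Q_0$ may be discontinuous, and the initial elastic energy may be of order one. No local energy inequality is required of the solutions.
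\end{remark}

\begin{remark}
There is no restriction on $\xi$, $\zeta$ or $\kappa$. In particular uniform states may be unstable at all wavelengths larger than a multiple of $\sqrt L$. The theorem says that such instabilities cannot create a microstructure in finite time if there is none initially.
\end{remark}

\section{Outline of the compactness method}

We isolate here the two tools of the proof. From now on $T$ is fixed, and $\|\cdot\|_q$ is the norm of $L^q((0,T)\times\T^d)$.

\subsection{A criterion with weights}

The lack of compactness will be measured by a nonnegative function $\Phi$ of finitely many weak limits $\Theta$. Its growth rate need not be integrable in space and time, but it is integrable along almost every trajectory. This is enough.

\begin{proposition}\label{propcrit}
Let $u\in L^2(0,T;H^1)$ be divergence free. Let $\Theta\in L^2((0,T)\times\T^d;\R^m)$ solve
\[
\partial_t\Theta+\dv(u\Theta)=s\in L^1((0,T)\times\T^d),\qquad \Theta|_{t=0}=\Theta_0\in L^1(\T^d),
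\]
and take its values in a closed set $\mathcal C\subset\R^m$. Let $\Phi$ be $C^1$ near $\mathcal C$ and nonnegative on $\mathcal C$. Assume that almost everywhere
\begin{equation}\label{growth}
\Phi(\Theta_0)=0,\qquad \nabla\Phi(\Theta)\cdot s\le C(\Theta)\,(1+|\nabla u|^2)\,\Phi(\Theta),
\end{equation}
where $C(\cdot)$ is bounded on compact subsets of $\mathcal C$. Then $\Phi(\Theta)=0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $X$ be the measure preserving flow of $u$. By Lemma \ref{lemflow} in the appendix, for almost every $x$ the function $t\mapsto\Theta(t,X(t,x))$ agrees a.e.\ with the absolutely continuous curve
\[
\theta(t)=\Theta_0(x)+\int_0^ts(\tau,X(\tau,x))\,d\tau .
\]
This curve stays in a compact subset of $\mathcal C$, on which $C(\cdot)\le C_x$. Define the weight
\[
w(t)=\exp\Bigl(-C_x\int_0^t\bigl(1+|\nabla u|^2(\tau,X(\tau,x))\bigr)\,d\tau\Bigr).
\]
It is positive on $[0,T]$ for almost every $x$, because $\nabla u\in L^2$. By \eqref{growth}, the nonnegative function $w\,\Phi(\theta)$ is nonincreasing and vanishes at $t=0$. Hence $\Phi(\theta)\equiv0$.
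\end{proof}

\subsection{Removing the concentrations}

We say that a property holds \emph{when $j_k\to\infty$ slowly} if there are integers $\bar\jmath_k\to\infty$ such that it holds for every sequence $j_k\to\infty$ with $j_k\le\bar\jmath_k$ for large $k$. For instance, if $a_k^j\to0$ as $k\to\infty$ for each $j$, then $a_k^{j_k}\to0$ when $j_k\to\infty$ slowly. Countably many such properties can be imposed together.

\begin{lemma}\label{lemdiag}
Let $1\le q<\infty$. Assume that $\sup_k\|F_k^j\|_\infty<\infty$ for each $j$, and that
\[
\omega(i)=\sup_{j\ge i}\,\limsup_k\|F_k^i-F_k^j\|_q\longrightarrow0\quad\text{as } i\to\infty .
\]
Then $|F_k^{j_k}|^q$ is equi-integrable when $j_k\to\infty$ slowly.
\end{lemma}

\begin{proof}
Choose $\bar\jmath_k\to\infty$ such that, for large $k$, $\|F_k^i-F_k^j\|_q\le\omega(i)+1/\bar\jmath_k$ whenever $i\le j\le\bar\jmath_k$. Then $\limsup_k\|F_k^{j_k}-F_k^i\|_q\le\omega(i)$. Thus $F_k^{j_k}$ is arbitrarily close in $L^q$ to a uniformly bounded sequence.
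\end{proof}

\noindent{\it The kernels $K_h$.} Fix a smooth probability density $K$ supported in the unit ball, and let $K_h=h^{-d}K(\cdot/h)$. All convolutions are in space.

\begin{proposition}\label{propscale}
Let $\ell_k\to0$ and assume that $\|Q_k\|_\infty+\|\ell_k^2\Delta Q_k\|_2\le C$. Set
\[
R_k^j=K_{2^{-j}\ell_k}\star Q_k .
\]
After extraction of a subsequence, $|\ell_k^2\Delta R_k^{j_k}|^2$ and $|\ell_k\nabla R_k^{j_k}|^4$ are equi-integrable when $j_k\to\infty$ slowly.
\end{proposition}

\begin{proof}
For fixed $j$, both $\ell_k^2\Delta R_k^j$ and $\ell_k\nabla R_k^j$ are bounded in $L^\infty$. Let $c_k(t,n)$ be the Fourier coefficients of $\ell_k^2\Delta Q_k$. The measures
\[
\mu_k=\sum_n\Bigl(\int_0^T|c_k(t,n)|^2\,dt\Bigr)\,\delta_{\ell_kn}
\]
have bounded mass. We may assume that they converge in $C_0(\R^d)'$ to a finite measure $\mu$. Since $\widehat K\in C_0(\R^d)$, Plancherel's formula gives
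\[
\lim_k\|\ell_k^2\Delta(R_k^i-R_k^j)\|_2^2=\int_{\R^d}|\widehat K(2^{-i}\eta)-\widehat K(2^{-j}\eta)|^2\,d\mu(\eta).
\]
By dominated convergence, the right-hand side tends to $0$ as $i,j\to\infty$. Moreover, by \eqref{GN},
\[
\|\ell_k\nabla(R_k^i-R_k^j)\|_4^2\le C\,\|\ell_k^2\Delta(R_k^i-R_k^j)\|_2 .
\]
We conclude by Lemma \ref{lemdiag} with $q=2$ and $q=4$.
\end{proof}

The measure $\mu$ is the frequency marginal of a semiclassical measure \cite{Ge}, and Lemma \ref{lemdiag} is the diagonal argument behind the decomposition lemma of \cite{FoMuPe}. We cut in frequency rather than in amplitude because a convolution can be applied to the equations.

\section{Proof of Theorems \ref{thmlimit} and \ref{thmexist}}

There are three parts:
\begin{itemize}
\item bounds which are uniform in $L$,
\item compactness of the order tensor, which gives Theorem \ref{thmlimit},
\item construction of solutions with $L>0$, which gives Theorem \ref{thmexist}.
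\end{itemize}
It suffices to work on $(0,T)$ and then to use a diagonal extraction in $T$. We write $\ell_k=\sqrt{L_k}$ and do not relabel subsequences.

\subsection{Energy estimates and uniform bounds}\label{secbounds}

\noindent{\it Energy estimate.} Since $\D$ is bounded, $Q_k$ is bounded in $L^\infty$ and the active term in \eqref{energy} can be absorbed. Hence we have the uniform bounds
\begin{equation}\label{bounds1}
u_k\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \ell_k\nabla Q_k\in L^\infty_tL^2_x,\qquad \psi(Q_k)\in L^\infty_tL^1_x,\qquad H_k\in L^2_{t,x}.
\end{equation}

\medskip
\noindent{\it Extra integrability of the stress.} Let $\psi_\lambda$ be the Moreau--Yosida approximation of $\psi$, whose properties are recalled in the appendix. As $\psi_\lambda'$ is Lipschitz and monotone, $\int\Delta Q_k:\psi_\lambda'(Q_k)\,dx\le0$. By dominated convergence the same holds with $\psi'$. Therefore
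\begin{equation}\label{bounds2}
\|L_k\Delta Q_k\|_2^2+\|\psi'(Q_k)\|_2^2\le\|H_k-\kappa Q_k\|_2^2\le C .
\end{equation}
By \eqref{GN}, $\ell_k\nabla Q_k$ is then bounded in $L^4_{t,x}$. It follows that $\Sigma_k$ and
\[
N_k=S(Q_k)\nabla u_k+H_k
\]
are bounded in $L^2_{t,x}$.

The velocity is bounded in $L^{10/3}_{t,x}$. The equations bound $\partial_tu_k$ in $L^{5/3}_tW^{-1,5/3}_x$ and $\partial_tQ_k$ in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma we may assume that
\begin{equation}\label{conv0}
u_k\to u\ \text{ in }L^3_{t,x}\text{ and in }C_w([0,T];L^2),\qquad \nabla u_k\rightharpoonup\nabla u\ \text{ in }L^2_{t,x},\qquad Q_k\to\bar Q\ \text{ in }C_w([0,T];L^2).
\end{equation}

\subsection{Stability of weak solutions: Compactness}\label{seccomp}

The heart of the paper is the following statement.

\begin{proposition}\label{propmain}
Under the assumptions of Theorem \ref{thmlimit}, along a subsequence, $Q_k\to\bar Q$ and $\ell_k\nabla Q_k\to0$ in $L^2((0,T)\times\T^d)$.
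\end{proposition}

\begin{remark}\label{remnot}
We write $a_k\approx b_k$ when $a_k-b_k$ is bounded in $L^2_{t,x}$ and tends to $0$ in measure, hence in $L^q_{t,x}$ for all $q<2$. We call $c_k$ \emph{$2$-equi-integrable} when $|c_k|^2$ is equi-integrable. By the Cauchy--Schwarz inequality, the product of such a sequence with a bounded sequence of $L^2_{t,x}$ is equi-integrable.
\end{remark}

\begin{proof}
We first replace the unknowns by regularized ones which do not concentrate. We then pass to the limit in their balance laws, and finally check the hypotheses of Proposition \ref{propcrit}.

\medskip
\noindent I) {\it First step: Regularization below the elastic length.}
By \eqref{bounds2}, Proposition \ref{propscale} applies. Let $j_k\to\infty$ slowly, put $h_k=2^{-j_k}\ell_k$, and set
\[
R_k=K_{h_k}\star Q_k,\qquad U_k=K_{h_k}\star u_k,\qquad P_k=\ell_k\nabla R_k,\qquad Y_k=\ell_k^2\Delta R_k .
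\]
Then $Y_k$ and $P_k\odot P_k$ are $2$-equi-integrable. For fixed $j$, the strong convergence of $Q_0^k$ gives $\ell_k\nabla K_{2^{-j}\ell_k}\star Q_0^k\to0$ in $L^2(\T^d)$. So we may also impose
\begin{equation}\label{init1}
P_k(0)\to0\quad\text{and}\quad R_k(0)\to Q_0\quad\text{in }L^2(\T^d).
\end{equation}
Since $h_k/\ell_k\to0$, the bounds \eqref{bounds1} and \eqref{bounds2} give
\begin{equation}\label{transl}
\sup_{|y|\le h_k}\Bigl(\|Q_k(\cdot-y)-R_k\|_2+\|\ell_k\nabla Q_k(\cdot-y)-P_k\|_2\Bigr)\le C\,\frac{h_k}{\ell_k}\longrightarrow0 .
\end{equation}

\smallskip
\noindent{\it The potential.} We may assume that the images of the Lebesgue measure under $Q_k$ converge weakly to a measure $\pi$ on $\overline\D$. We have $\int(\psi_\lambda+|\psi_\lambda'|^2)\,d\pi\le C$ uniformly in $\lambda$. Hence $\pi$ is carried by $\D$, $\psi'\in L^2(\pi)$, and $\psi_\lambda'\to\psi'$ in $L^2(\pi)$. Lemma \ref{lemdiag} thus applies to $F_k^j=\psi_{1/j}'(Q_k)$. It provides $\lambda_k\to0$ such that $\psi_{\lambda_k}'(Q_k)$ is $2$-equi-integrable, and we may also require
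\begin{equation}\label{lambda}
\lambda_k^{-1}\bigl(\|R_k-Q_k\|_2+\|R_k(0)-Q_0\|_{L^2(\T^d)}\bigr)\to0 .
\end{equation}
On $\overline\D$, both $\psi_\lambda$ and $\psi_\lambda'$ are Lipschitz with constant $C/\lambda$. So \eqref{lambda} shows that $\psi_{\lambda_k}'(R_k)$ is $2$-equi-integrable too. Fatou's lemma gives $\psi(Q_0)\in L^1$, and by \eqref{lambda} and monotone convergence
\begin{equation}\label{init2}
\psi_{\lambda_k}(R_k(0))\to\psi(Q_0)\quad\text{in }L^1(\T^d).
\end{equation}

Outside a set of measure at most $C/M$, $Q_k$ lies in the compact set $\{\psi\le M\}$, where $\psi_\lambda\to\psi$ and $\psi_\lambda'\to\psi'$ uniformly. With \eqref{bounds2} this gives
\[
\sup_k\|\psi_\lambda'(Q_k)-\psi'(Q_k)\|_1\to0\quad\text{as }\lambda\to0 .
\]
For fixed $\lambda$, \eqref{transl} gives $K_{h_k}\star\psi_\lambda'(Q_k)\approx\psi_\lambda'(Q_k)$. We conclude that
\begin{equation}\label{psiapprox}
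K_{h_k}\star\psi'(Q_k)\approx\psi'(Q_k)\approx\psi_{\lambda_k}'(R_k),\qquad \psi_{\lambda_k}(R_k)-\psi(Q_k)\to0\ \text{ in measure}.
\end{equation}
Now set
\[
f_k=\psi_{\lambda_k}-\frac\kappa2|\cdot|^2,\qquad \widetilde H_k=Y_k-f_k'(R_k),\qquad \widetilde\Sigma_k=-S(R_k)^*\widetilde H_k-P_k\odot P_k .
\]
The sequences $\widetilde H_k$ and $\widetilde\Sigma_k$ are $2$-equi-integrable, and $K_{h_k}\star H_k\approx\widetilde H_k$.

\smallskip
\noindent{\it The commutators.} If $g_k$ is bounded in $L^2_{t,x}$, then \eqref{transl} gives
\[
K_{h_k}\star(S(Q_k)g_k)-S(R_k)\,K_{h_k}\star g_k=\int K_{h_k}(y)\bigl(S(Q_k(x-y))-S(R_k(x))\bigr)g_k(x-y)\,dy\approx0 .
\]
The same argument applies to $S^*$ and to $L_k\nabla Q_k\odot\nabla Q_k$. Hence
\begin{equation}\label{stressapprox}
K_{h_k}\star\Sigma_k\approx\widetilde\Sigma_k .
\end{equation}
Since $\dv u_k=0$, the commutator $r_k=U_k\cdot\nabla R_k-K_{h_k}\star\dv(u_kQ_k)$ has the two expressions
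\[
r_k=\int K_{h_k}(y)\,(U_k(x)-u_k(x-y))\cdot\nabla Q_k(x-y)\,dy
=\int\nabla K_{h_k}(y)\cdot(U_k(x)-u_k(x-y))\,Q_k(x-y)\,dy .
\]
For $|y|\le h_k$ we have $\|U_k-u_k(\cdot-y)\|_2\le Ch_k$. The first expression then gives $\|r_k\|_1\le Ch_k/\ell_k$, and the second gives $\|r_k\|_2\le C$. Thus $r_k\approx0$, and
\begin{equation}\label{eqR}
\partial_tR_k+U_k\cdot\nabla R_k=\widetilde N_k,\qquad \widetilde N_k\approx S(R_k)\nabla U_k+\widetilde H_k .
\end{equation}

\medskip
\noindent II) {\it Second step: The limit balance laws.}
Let $\nu_{t,x}$ be a Young measure of $(Q_k,P_k,Y_k,\nabla U_k)$, see Lemma \ref{lemyoung}. Until the end of this proof, $(Q,P,Y,G)$ denote its variables, with $Q\in\D$, and $\av{\cdot}$ is the average with respect to $\nu_{t,x}$. We set
\[
H=Y-f'(Q),\qquad N=S(Q)G+H,\qquad \Sigma=-S(Q)^*H-P\odot P,\qquad e=\frac{|P|^2}2+f(Q),
\]
and we denote the fluctuations by
\[
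q=Q-\bar Q,\qquad W=G-\nabla u .
\]
By lower semicontinuity, $\av{|P|^4+|Y|^2+|G|^2+|\psi'(Q)|^2}$ is integrable. Since $Y_k=\ell_k\dv P_k\rightharpoonup0$, we have
\begin{equation}\label{means}
\av q=0,\qquad\av W=0,\qquad\av Y=0 .
\end{equation}
For fixed $\lambda$, monotonicity gives $Y_k:\psi_\lambda'(R_k)\le\ell_k\dv\bigl(P_k:\psi_\lambda'(R_k)\bigr)$. Letting $k\to\infty$ and then $\lambda\to0$, we get
\begin{equation}\label{sign}
\av{Y:\psi'(Q)}\le0\quad\text{a.e.}
\end{equation}

The function $R_k$ is absolutely continuous in time with values in $C^2(\T^d)$. We can therefore compute from \eqref{eqR} that $e_k=|P_k|^2/2+f_k(R_k)$ satisfies
\[
\partial_te_k+\dv(U_ke_k)=\ell_k\dv(P_k:\widetilde N_k)-\widetilde H_k:\widetilde N_k-(P_k\odot P_k):\nabla U_k .
\]
By convexity, $0\le\psi_{\lambda_k}(R_k)\le\psi(0)+|R_k|\,|\psi_{\lambda_k}'(R_k)|$. So $e_k$ is bounded in $L^2_{t,x}$, while $U_k\to u$ strongly in that space. The first term on the right tends to $0$ in the sense of distributions. The last two are equi-integrable by Remark \ref{remnot}, which was the purpose of the first step. By \eqref{transl}, \eqref{psiapprox}, \eqref{eqR} and Lemma \ref{lemyoung}, their sum converges weakly to
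\[
\av{-H:N-(P\odot P):G}=\av{\Sigma:G-|H|^2}.
\]
We treat $R_k$ and $|R_k|^2/2$ in the same way. With \eqref{init1} and \eqref{init2}, we find that
\begin{equation}\label{Theta}
\Theta=\Bigl(\bar Q,\ \tfrac12\av{|Q|^2},\ \av e\Bigr)\in L^2_{t,x},\qquad s=\Bigl(\av N,\ \av{Q:N},\ \av{\Sigma:G-|H|^2}\Bigr)\in L^1_{t,x}
\end{equation}
satisfy $\partial_t\Theta+\dv(u\Theta)=s$, with initial value $\Theta_0=(Q_0,|Q_0|^2/2,f(Q_0))$.

\medskip
\noindent III) {\it Third step: The oscillations of the velocity gradient.}
We claim that
\begin{equation}\label{flux}
\av{\Sigma:W}=-\av{|W|^2}+\zeta\av{q:W}\quad\text{a.e.}
\end{equation}
The sequence $Z_k=\widetilde\Sigma_k-\zeta R_k$ is $2$-equi-integrable, and it converges weakly to $\bar Z=\av{\Sigma-\zeta Q}$. Let $\PP$ be the Leray projector. By \eqref{conv0} and \eqref{stressapprox},
\[
\partial_tu-\Delta u=\PP\dv(\bar Z-u\otimes u).
\]
Define $v_k$ by
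\[
\partial_tv_k-\Delta v_k=\PP\dv(Z_k-\bar Z),\qquad v_k|_{t=0}=0 .
\]
The map $Z_k-\bar Z\mapsto\nabla v_k$ is bounded on $L^2_{t,x}$ and on $L^4_{t,x}$ by Lemma \ref{lemheat}. Its argument is the sum of a uniformly bounded sequence and of a sequence which is arbitrarily small in $L^2_{t,x}$. Hence $\nabla v_k$ is $2$-equi-integrable. Moreover $v_k\rightharpoonup0$ in $L^2_tH^1_x\cap H^1_tH^{-1}_x$, so $v_k\to0$ in $L^2_{t,x}$.

The remainder $z_k=U_k-u-v_k$ solves
\begin{equation}\label{remainder}
\partial_tz_k-\Delta z_k=\PP\dv F_k,\qquad F_k=K_{h_k}\star(\Sigma_k-u_k\otimes u_k)-\widetilde\Sigma_k+u\otimes u,
\end{equation}
and $F_k\to0$ in $L^{3/2}_{t,x}$. Its initial value tends to $0$ weakly in $L^2$, so $\nabla e^{t\Delta}z_k(0)\to0$ uniformly on $[t_0,T]\times\T^d$ for each $t_0>0$. Lemma \ref{lemheat} now gives
\begin{equation}\label{gradapprox}
\nabla U_k-\nabla u\approx\nabla v_k .
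\end{equation}

Write $\PP\dv(Z_k-\bar Z)=\dv(Z_k-\bar Z-p_kI)$, with $p_k$ bounded in $L^2_{t,x}$. We test the equation of $v_k$ with $\varphi v_k$, where $\varphi\in C_c^\infty((0,T)\times\T^d)$:
\[
\iint\varphi\,(\nabla v_k+Z_k-\bar Z):\nabla v_k=\iint\Bigl(\partial_t\varphi\,\frac{|v_k|^2}2-(\nabla v_k+Z_k-\bar Z-p_kI):(v_k\otimes\nabla\varphi)\Bigr).
\]
The right-hand side tends to $0$, and the integrand on the left is equi-integrable. By \eqref{gradapprox} and Lemma \ref{lemyoung}, $\av{(W+\Sigma-\zeta Q-\bar Z):W}=0$. Since $\av W=0$, this is \eqref{flux}.

\medskip
\noindent IV) {\it Fourth step: Propagation of the defect.}
We apply Proposition \ref{propcrit} to \eqref{Theta}, with
\[
\mathcal C=\Bigl\{(B,\alpha,\beta)\in\D\times\R^2:\ \alpha\ge\tfrac12|B|^2,\ \ \beta+\kappa\alpha\ge\psi(B)\Bigr\},
\]
\[
\Phi(B,\alpha,\beta)=\beta+(\kappa+1)\alpha-\psi(B)-\tfrac12|B|^2 .
\]
The set $\mathcal C$ is closed in $\Sz\times\R^2$ because $\psi$ blows up at $\partial\D$. It contains the values of $\Theta$ by Jensen's inequality. Clearly $\Phi\ge0$ on $\mathcal C$ and $\Phi(\Theta_0)=0$. The defect $\delta=\Phi(\Theta)$ satisfies
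\begin{equation}\label{delta}
\delta=\tfrac12\av{|P|^2+|q|^2}+\av{\psi(Q)}-\psi(\bar Q)\ \ge\ \tfrac12\av{|P|^2+|q|^2}.
\end{equation}

It remains to prove the inequality in \eqref{growth}. This is a relative energy computation in the sense of \cite{Da}, done at a fixed point $(t,x)$. Below, $C$ denotes constants which depend on $\bar Q(t,x)$ and stay bounded when $\bar Q$ ranges over a compact subset of $\D$. Set
\[
H_0=-f'(\bar Q),\qquad h=H-H_0,\qquad S_1=S(Q)-S(\bar Q),\qquad \Lambda=\av{|h|^2+|W|^2},
\]
and note that $|S_1|\le C|q|$. By the definition of $\Phi$,
\[
\nabla\Phi(\Theta)\cdot s=\av{\Sigma:G-|H|^2}+H_0:\av N+(\kappa+1)\av{q:N}.
\]
Identity \eqref{flux} gives
\[
\av{\Sigma:G}=-\av{H:S(Q)\nabla u}-\av{P\odot P}:\nabla u-\av{|W|^2}+\zeta\av{q:W}.
\]
We also have $-\av{|H|^2}+H_0:\av H=-\av{|h|^2}-H_0:\av h$. Using \eqref{means}, we arrive at
\[
\nabla\Phi(\Theta)\cdot s=-\Lambda+A_1+A_2,
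\]
where
\begin{align*}
A_1={}&\av{H_0:S_1W}-\av{h:S_1\nabla u}-\av{P\odot P}:\nabla u+\zeta\av{q:W}\\
&+(\kappa+1)\av{q:(h+S(Q)W+S_1\nabla u)},\\
A_2={}&-\av h:\bigl(H_0+S(\bar Q)\nabla u\bigr).
\end{align*}

\noindent{\it First term.} By \eqref{delta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{A1}
|A_1|\le C\,(1+|\nabla u|)\bigl(\delta+\sqrt{\delta\Lambda}\bigr).
\end{equation}

\noindent{\it Second term.} This term looks linear in the fluctuations, and we must show that it is quadratic. Let $g=\psi'(Q)-\psi'(\bar Q)$, so that $h=Y-g+\kappa q$. By \eqref{means} and \eqref{sign}, $\av{Y:g}\le0$. Hence
\[
\av{|g|^2}\le\av{g:(g-Y)}=\av{g:(\kappa q-h)},\qquad\text{and so}\qquad \av{|g|^2}\le C(\delta+\Lambda).
\]
Next, for every $Q\in\D$,
\[
|g-\psi''(\bar Q)q|\le C\bigl(|q|^2+|q|\,|g|\bigr).
\]
This is Taylor's formula when $|q|\le\frac12\operatorname{dist}(\bar Q,\partial\D)$. Otherwise $1\le C|q|$, and it follows from the triangle inequality. By \eqref{means} again,
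\[
|\av h|=|\av{g-\psi''(\bar Q)q}|\le C\bigl(\delta+\sqrt{\delta\Lambda}\bigr).
\]
Thus $A_2$ also satisfies the bound \eqref{A1}.

\smallskip
\noindent{\it Conclusion.} Young's inequality gives $\nabla\Phi(\Theta)\cdot s\le C(1+|\nabla u|^2)\,\delta$. By Proposition \ref{propcrit}, $\delta=0$ almost everywhere. In view of \eqref{delta}, $Q_k\to\bar Q$ and $P_k\to0$ in $L^2_{t,x}$. Finally $\ell_k\nabla Q_k\to0$ by \eqref{transl}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmlimit}]
We now write $Q$ for $\bar Q$. By Fatou's lemma, $Q\in\D$ almost everywhere. Hence $\psi'(Q_k)\to\psi'(Q)$ in measure, and weakly in $L^2_{t,x}$ by \eqref{bounds2}. Since $L_k\Delta Q_k\rightharpoonup0$, we get $H_k\rightharpoonup-f'(Q)$. As $S(Q_k)\to S(Q)$ boundedly and in measure, we have the weak limits in $L^2_{t,x}$
\[
\Sigma_k\rightharpoonup S(Q)^*f'(Q),\qquad N_k\rightharpoonup N=S(Q)\nabla u-f'(Q).
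\]
Thus $(u,Q)$ solves \eqref{BE} with $L=0$.

By Lemma \ref{lemflow}, for every $t$,
\[
\int_{\T^d}|Q(t)|^2=\int_{\T^d}|Q_0|^2+2\int_0^t\!\!\int_{\T^d}Q:N ,
\]
and the same identity holds for $Q_k$ and $N_k$. So $\|Q(t)\|_{L^2}$ is continuous and is the uniform limit of $\|Q_k(t)\|_{L^2}$. Together with \eqref{conv0}, this gives $Q\in C([0,T];L^2)$ and the convergence in that space. The energy inequality passes to the limit by lower semicontinuity, since the active term converges.
\end{proof}

\subsection{Construction of the approximate solutions}\label{secapprox}

We first check that, for $L>0$, a finite energy global weak solution exists whenever $u_0\in L^2$ is divergence free, $Q_0\in H^1$ and $\psi(Q_0)\in L^1$. For passive fluids this goes back to M. Wilkinson \cite{Wi}. We recall the argument in order to include the active stress.

Extend $S$ from $\overline\D$ to a bounded Lipschitz function on $\Sz$, and let $f_\lambda=\psi_\lambda-\kappa|\cdot|^2/2$. Since $\psi_\lambda\ge\operatorname{dist}(\cdot,\D)^2/(2\lambda)$, we have $f_\lambda(Q)\ge|Q|^2-C$ uniformly for small $\lambda$. Let $\Pi_n$ be the projection on the Fourier modes of size at most $n$. Consider the finite dimensional system
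\[
\left\{
\begin{aligned}
&\partial_tQ=\Pi_n\bigl(S(Q)\nabla u-u\cdot\nabla Q\bigr)+H,\qquad H=L\Delta Q-\Pi_nf_\lambda'(Q),\\
&\partial_tu-\Delta u=-\PP\,\Pi_n\bigl(u\cdot\nabla u+H:\nabla Q+\dv(S(Q)^*H+\zeta Q)\bigr),
\end{aligned}
\right.
\]
with data $\Pi_n(u_0,Q_0)$. Testing with $-H$ and $u$ gives \eqref{energy} as an equality, with $f_\lambda$ in place of $f$. The solutions are therefore global. They are bounded in the energy space, and $Q$ is bounded in $L^2_tH^2_x$ because $f_\lambda'$ is Lipschitz. The time derivatives are bounded in $L^2_tH^{-3}_x$.

As $n\to\infty$, a subsequence thus converges, $u$ strongly in $L^2_{t,x}$ and $Q$ strongly in $L^2_tH^1_x\cap C_tL^2_x$. The equations are linear in $\nabla u$ and $H$, so we can pass to the limit. In the limit, $H:\nabla Q$ and $L\dv(\nabla Q\odot\nabla Q)$ differ by a gradient. We obtain a solution $(u_\lambda,Q_\lambda)$ of \eqref{BE} and \eqref{energy} with the potential $f_\lambda$.

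The proof of \eqref{bounds2} bounds $L\Delta Q_\lambda$ and $\psi_\lambda'(Q_\lambda)$ in $L^2_{t,x}$ uniformly in $\lambda$. The same compactness therefore holds as $\lambda\to0$. For fixed $\lambda'$ and $\lambda\le\lambda'$, we have $\psi_{\lambda'}(Q_\lambda)\le\psi_\lambda(Q_\lambda)$. It follows that $\int\psi(Q)\le\liminf\int\psi_\lambda(Q_\lambda)$ at each time. So $Q\in\D$ almost everywhere, and $\psi_\lambda'(Q_\lambda)\to\psi'(Q)$ in measure and weakly in $L^2_{t,x}$. This gives the required solution.

To prove Theorem \ref{thmexist}, we apply this construction with the data $u_0$ and $Q_0^L=K_{L^{1/4}}\star Q_0$. Then $Q_0^L\to Q_0$ in $L^2$ and $L\int|\nabla Q_0^L|^2\le CL^{1/2}$. By Jensen's inequality, $\int\psi(Q_0^L)\le\int\psi(Q_0)$. Theorem \ref{thmlimit} now provides a finite energy solution with $L=0$.\qed

\section{Walls and polynomial potentials}\label{secwalls}

\noindent{\bf I) Domains with no-slip walls.}
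Anchoring conditions create boundary layers for $Q$ as $L\to0$. They do not affect the limit, because our argument is local and almost no trajectory reaches the wall.

\begin{theorem}\label{thmwalls}
Assume \eqref{hyppsi} and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Let $(u_k,Q_k)$ be distributional solutions of \eqref{BE} in $(0,T)\times\Omega$, weakly continuous on $[0,T]$ with values in $L^2(\Omega)$, with $L_k>0$ and $L_k\to0$. Assume that
\begin{itemize}
\item $u_k\in L^2(0,T;H^1_0(\Omega))$ and $Q_k\in L^2(0,T;H^2_{\rm loc}(\Omega))$ for each $k$,
\item the bounds \eqref{bounds1} hold uniformly on $(0,T)\times\Omega$,
\item $u_k(0)\rightharpoonup u_0$ and $Q_k(0)\to Q_0$ in $L^2(\Omega)$, with $\psi(Q_0)\in L^1(\Omega)$.
\end{itemize}
Then a subsequence converges in $L^2((0,T)\times\Omega)$ to a distributional solution of \eqref{BE} with $L=0$ and data $(u_0,Q_0)$, and $u\in L^2(0,T;H^1_0(\Omega))$. Moreover $\sqrt{L_k}\,\nabla Q_k\to0$ in $L^2(0,T;L^2_{\rm loc}(\Omega))$.
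\end{theorem}

No boundary condition is imposed on $Q_k$. The bounds \eqref{bounds1} are those given by the energy inequality under homogeneous Neumann or time independent Dirichlet conditions.

\begin{proof}
Place $\Omega$ in a large torus and extend the velocities by zero. Below, $\chi$ runs over a sequence in $C_c^\infty(\Omega)$ such that the interiors of the sets $\{\chi=1\}$ exhaust $\Omega$. Four points of the previous proof have to be localized.

\smallskip
\noindent{\it Bounds.} Multiply the definition of $H_k$ by $\chi^2\psi_\lambda'(Q_k)$, integrate by parts and let $\lambda\to0$. This gives
\[
\|\chi\psi'(Q_k)\|_2\le\|\chi(H_k-\kappa Q_k)\|_2+2L_k\|\nabla\chi\cdot\nabla Q_k\|_2\le C_\chi .
\]
Hence $L_k\Delta(\chi Q_k)$ is bounded in $L^2_{t,x}$, and Proposition \ref{propscale} applies to $\chi Q_k$. We choose $j_k$ and $\lambda_k$ for all the cut-offs at once.

\smallskip
\noindent{\it Compactness of $u_k$.} For each divergence-free $\phi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int u_k\cdot\phi$ are equicontinuous. So we may assume that $u_k(t)\rightharpoonup u(t)$ for every $t$. With \eqref{bounds1} and Rellich's theorem, this gives $u_k\to u$ in $L^2_{t,x}$, and then in $L^3_{t,x}$. The first two steps of Section \ref{seccomp} now hold on every compact subset of $\Omega$.

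\smallskip
\noindent{\it Identity \eqref{flux}.} Define $v_k$ on the torus with the source $\chi(Z_k-\bar Z)$. Then $z_k=U_k-u-v_k$ is divergence free and tends to $0$ in $L^2_{t,x}$. Let $\eta$ be a smooth cut-off supported where $t>0$ and in the interior of $\{\chi=1\}$. Near its support, and for large $k$,
\[
(\partial_t-\Delta)\operatorname{curl}z_k=\operatorname{curl}\dv F_k,
\]
with $F_k$ as in \eqref{remainder}. Therefore $(\partial_t-\Delta)(\eta\operatorname{curl}z_k)$ is a sum of space derivatives, of order at most two, of functions which tend to $0$ in $L^{3/2}_{t,x}$. By Lemma \ref{lemheat}, $\eta\operatorname{curl}z_k\to0$ in $L^{3/2}_{t,x}$. The curl and the divergence of $\eta z_k$ thus tend to $0$ in that space, and so does its gradient. This is \eqref{gradapprox} in local form, and \eqref{flux} follows as before.

\smallskip
\noindent{\it Trajectories.} By Hardy's inequality, $|u|/\operatorname{dist}(\cdot,\partial\Omega)\in L^2((0,T)\times\Omega)$. This function bounds the derivative of $\log\operatorname{dist}(\cdot,\partial\Omega)$ along the flow. Almost every trajectory starting in $\Omega$ therefore stays in a compact subset of $\Omega$. We apply Lemma \ref{lemflow} to $\chi\Theta$, whose source is $\chi s+(u\cdot\nabla\chi)\Theta\in L^1_{t,x}$. The proof of Proposition \ref{propcrit} is then unchanged.

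\smallskip
The fourth step is pointwise, so $\delta=0$, and we pass to the limit in the equations as on the torus.
\end{proof}

\noindent{\bf II) The quartic Landau--de Gennes potential.}
We return to the torus and consider
\[
f(Q)=\frac a2|Q|^2-\frac b3\operatorname{tr}Q^3+\frac c4|Q|^4,\qquad a,b\in\R,\quad c>0 .
\]
Weak solutions are defined as before, with $f'(Q)\in L^2_{t,x}$ in place of the conditions involving $\D$ and $\psi$.

\begin{theorem}\label{thmquartic}
Theorem \ref{thmlimit} holds for the quartic potential provided that $Q_k$ is uniformly bounded in $L^\infty_{t,x}$. When $\xi=0$, it is enough that $Q_0^k$ be uniformly bounded in $L^\infty(\T^d)$.
\end{theorem}

\begin{proof}
Suppose $|Q_k|\le M$, and let $\D$ be the ball of radius $M+1$. Choose $\kappa$ such that $f+\kappa|Q|^2/2$ is convex on $\D$. Let $\beta$ be smooth, convex and nondecreasing on $[0,M+1)$, equal to zero on $[0,M]$, and tending to $+\infty$ at $M+1$. Up to a constant, $\psi=f+\kappa|Q|^2/2+\beta(|Q|)$ satisfies \eqref{hyppsi}. It gives the same equations where $|Q|\le M$, so Theorem \ref{thmlimit} applies.

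If $\xi=0$, then $Q:S(Q)G=0$ and the usual maximum principle holds. Indeed, take $M\ge\sup_k\|Q_0^k\|_{L^\infty}$ so large that $Q:f'(Q)\ge0$ for $|Q|\ge M$. Testing the equation for $Q_k$ with $(1-M/|Q_k|)_+Q_k$ shows that $\int(|Q_k|-M)_+^2$ is nonincreasing, hence zero.
\end{proof}

For the quartic potential with $\xi\ne0$, we have no uniform $L^\infty$ bound on $Q_k$ and no uniform $L^2$ bound on the stress. The unconditional limit in that case is not settled here.

\section{Appendix}

We gather the classical facts used above. The Moreau--Yosida approximation of $\psi$ is
\[
\psi_\lambda(Q)=\min_{B\in\Sz}\Bigl(\psi(B)+\frac{|Q-B|^2}{2\lambda}\Bigr),\qquad 0<\lambda\le1 .
\]
It is convex, $\psi_\lambda'$ is $\lambda^{-1}$-Lipschitz, and $\psi_\lambda$ increases to $\psi$ on $\Sz$ as $\lambda\to0$. On $\D$ one has $|\psi_\lambda'|\le|\psi'|$; see \cite[Chapter II]{Br}. Since $\psi_\lambda'(Q)=\psi'(Q-\lambda\psi_\lambda'(Q))$, both $\psi_\lambda$ and $\psi_\lambda'$ converge locally uniformly on $\D$.

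Next, for $Q\in H^2\cap L^\infty(\T^d)$ we have $\int|\nabla Q|^4=-\int Q:\dv(|\nabla Q|^2\nabla Q)$. The Cauchy--Schwarz inequality then gives the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_{\T^d}|\nabla Q|^4\le C\,\|Q\|_{L^\infty}^2\int_{\T^d}|\Delta Q|^2 .
\end{equation}

The following is the parabolic Calder\'on--Zygmund estimate \cite[Chapter IV]{LaSoUr}. We use it together with the boundedness of $\PP$ on $L^q(\T^d)$.

\begin{lemma}\label{lemheat}
Let $1<q<\infty$ and $|\alpha|\le2$. The solution of $\partial_tv-\Delta v=\partial_x^\alpha F$ on $(0,T)\times\T^d$, with $v|_{t=0}=0$, satisfies $\|v\|_q\le C_{q,T}\|F\|_q$.
\end{lemma}

We use the fundamental theorem on Young measures \cite{Ba} in the following form. The set $\D$ is homeomorphic to a Euclidean space, and the bound on $\psi(Q_k)$ provides tightness in $\D$.

\begin{lemma}\label{lemyoung}
Let $(Q_k,V_k)$ take values in $\D\times\R^m$, with $\psi(Q_k)+|V_k|$ bounded in $L^1_{t,x}$. There are a subsequence and probability measures $\nu_{t,x}$ on $\D\times\R^m$ such that, for every function $g(t,x,Q,V)$ which is measurable in $(t,x)$ and continuous in $(Q,V)$, the following holds.
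\begin{itemize}
\item If $g\ge0$, then $\iint\av g\le\liminf_k\iint g(t,x,Q_k,V_k)$.
\item If $g_k$ is equi-integrable and $g_k-g(t,x,Q_k,V_k)\to0$ in measure, then $g_k\rightharpoonup\av g$ in $L^1_{t,x}$.
\end{itemize}
\end{lemma}

Finally, by the theory of R.J. DiPerna and P.--L. Lions \cite{DiLi}, a divergence-free field $u\in L^2(0,T;H^1)$ has a flow $X$. Each map $X(t,\cdot)$ preserves the Lebesgue measure, and $X(\cdot,x)$ is an integral curve of $u$ starting from $x$ for almost every $x$.

\begin{lemma}\label{lemflow}
Let $g\in L^2_{t,x}$ solve $\partial_tg+\dv(ug)=s\in L^1_{t,x}$, with $g|_{t=0}=g_0\in L^1(\T^d)$. Then, for almost every $t$,
\[
g(t,X(t,x))=g_0(x)+\int_0^ts(\tau,X(\tau,x))\,d\tau\quad\text{for a.e. }x .
\]
This holds for every $t$ if $g\in C_w([0,T];L^2)$.
\end{lemma}

\begin{proof}
The function $g_h=K_h\star g$ is absolutely continuous in time with values in $C^1(\T^d)$. It solves $\partial_tg_h+u\cdot\nabla g_h=K_h\star s+\rho_h$. The commutator lemma of \cite{DiLi} says that, for almost every $t$, $\|\rho_h(t)\|_{L^1}$ tends to $0$ and is bounded by $C\|\nabla u(t)\|_{L^2}\|g(t)\|_{L^2}$. Hence $\rho_h\to0$ in $L^1_{t,x}$. We integrate the equation of $g_h$ along the trajectories and let $h\to0$. Every term converges in $L^1(\T^d)$, because $X$ preserves the measure.
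\end{proof}

\begin{thebibliography}{99}

\bibitem{AbDoLi} H. Abels, G. Dolzmann, Y. Liu. Well-posedness of a fully coupled Navier--Stokes/Q-tensor system with inhomogeneous boundary data. {\it SIAM J. Math. Anal.} 46 (2014).

\bibitem{Ba} J.M. Ball. A version of the fundamental theorem for Young measures. In {\it PDEs and continuum models of phase transitions}, Lecture Notes in Phys. 344, Springer (1989).

\bibitem{BaMa} J.M. Ball, A. Majumdar. Nematic liquid crystals: from Maier--Saupe to a continuum theory. {\it Mol. Cryst. Liq. Cryst.} 525 (2010).

\bibitem{BeEd} A.N. Beris, B.J. Edwards. {\it Thermodynamics of flowing systems with internal microstructure}. Oxford University Press (1994).

\bibitem{BrJa} D. Bresch, P.--E. Jabin. Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. {\it Ann. of Math.} 188 (2018).

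\bibitem{BrJa2} D. Bresch, P.--E. Jabin. Global weak solutions of PDEs for compressible media: a compactness criterion to cover new physical situations. arXiv preprint (2016).

\bibitem{Br} H. Brezis. {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland (1973).

\bibitem{ChMaWaZh} G.--Q. Chen, A. Majumdar, D. Wang, R. Zhang. Global existence and regularity of solutions for active liquid crystals. {\it J. Differential Equations} 263 (2017).

\bibitem{Da} C.M. Dafermos. The second law of thermodynamics and stability. {\it Arch. Ration. Mech. Anal.} 70 (1979).

\bibitem{DiLi} R.J. DiPerna, P.--L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} 98 (1989).

\bibitem{DuHuWa} H. Du, X. Hu, C. Wang. Suitable weak solutions for the co-rotational Beris--Edwards system in dimension three. arXiv:1905.08440.

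\bibitem{FeRoScZa} E. Feireisl, E. Rocca, G. Schimperna, A. Zarnescu. Evolution of non-isothermal Landau--de Gennes nematic liquid crystals flows with singular potential. {\it Commun. Math. Sci.} 12 (2014).

\bibitem{FoMuPe} I. Fonseca, S. M\"uller, P. Pedregal. Analysis of concentration and oscillation effects generated by gradients. {\it SIAM J. Math. Anal.} 29 (1998).

\bibitem{Ge} P. G\'erard. Mesures semi-classiques et ondes de Bloch. {\it S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique (1990--1991).

\bibitem{LaSoUr} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva. {\it Linear and quasi-linear equations of parabolic type}. American Mathematical Society (1968).

\bibitem{LiMa} P.--L. Lions, N. Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. {\it Chinese Ann. Math. Ser. B} 21 (2000).

\bibitem{Ma} N. Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. {\it J. Math. Pures Appl.} 96 (2011).

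\bibitem{PaZa} M. Paicu, A. Zarnescu. Global existence and regularity for the full coupled Navier--Stokes and Q-tensor system. {\it SIAM J. Math. Anal.} 43 (2011).

\bibitem{WaZhZh} W. Wang, P. Zhang, Z. Zhang. Rigorous derivation from Landau--de Gennes theory to Ericksen--Leslie theory. arXiv:1307.0986.

\bibitem{Wi} M. Wilkinson. Strictly physical global weak solutions of a Navier--Stokes Q-tensor system with singular potential. {\it Arch. Ration. Mech. Anal.} 218 (2015).

\bibitem{WuXuZa} H. Wu, X. Xu, A. Zarnescu. Dynamics and flow effects in the Beris--Edwards system modelling nematic liquid crystals. {\it Arch. Ration. Mech. Anal.} 231 (2019); arXiv:1709.02864.

\bibitem{XiZh} Z. Xin, X. Zhang. From the Landau--de Gennes theory to the Ericksen--Leslie theory in dimension two. arXiv:2105.10652.

\end{thebibliography}

\end{document}
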